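\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title[Random quotients of cubulated hyperbolic groups]{Random quotients of cubulated hyperbolic groups at density $d<1/41$ are cubulated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a hyperbolic group acting freely and cocompactly on a CAT(0) cube complex, we re-route the hyperplanes into new walls which have short overlaps with a given small cancellation family of axes. As a result, random quotients of every such group are cubulated at all densities $d<1/41$. The best previous bound, due to Futer--Wise, depends on the growth of the hyperplane stabilizers and can be arbitrarily small. We also obtain a cubical small cancellation theorem for cyclic relators with no hypothesis on wall-pieces.
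\end{abstract}

\maketitle

\section{Introduction}
Random quotients measure how robust a property of groups is: \emph{how many typical relations can be added before the property is lost?} In this paper the property is being \emph{cubulated}, which here means acting freely and cocompactly on a CAT(0) cube complex. We use the model of Futer--Wise \cite{FW}.

\begin{defn}
Let $G$ be a non-elementary torsion-free hyperbolic group acting geometrically on a geodesic space $\Upsilon$, with growth exponent $b$. A \emph{random quotient at density $d$ with respect to $\Upsilon$} is $G/\langle\langle g_1,\dots,g_k\rangle\rangle$, where $k=\lfloor e^{db\ell}\rfloor$ and the conjugacy classes of the $g_i$ are chosen independently and uniformly from those of stable translation length at most $\ell$. A property holds \emph{with overwhelming probability} (w.o.p.) if its probability tends to $1$ as $\ell\to\infty$.
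\end{defn}

The following is known in this model and in closely related ones.
\begin{itemize}
\item Random quotients of free groups are cubulated for $d<1/6$ \cite{OW}. They act non-trivially on cube complexes at higher densities \cite{OW,MP,Mon,Ash1}, and have Property (T) for $d>1/4$ \cite{Opp}. For free products, see \cite{EKMNS}.
\item Random quotients of any $G$ as above are hyperbolic for $d<1/2$ \cite{Oll} and have Property (T) for $d>1/3$ \cite{Ash2}.
\item If $\Upsilon$ is a CAT(0) cube complex and $a$ is the largest growth exponent of the stabilizer of an essential hyperplane, then random quotients are cubulated for
\[
d<\min\left\{\frac{b-a}{20b},\ \frac1{41}\right\}
\]
\cite[Theorem 1.1]{FW}.
\end{itemize}

The bounds for hyperbolicity and Property (T) do not depend on $G$, while the bound for cubulation degenerates as $a/b\to1$. This reflects a real obstacle, since above density $(b-a)/b$ one expects entire relators to lie in hyperplane stabilizers. Is there nevertheless a positive density at which random quotients of \emph{every} cubulated hyperbolic group are cubulated? We show that there is. Cube complexes are given the path metric on their $1$-skeleta.

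\begin{thm}\label{main}
Let $G$ be a non-elementary hyperbolic group acting freely and cocompactly on a CAT(0) cube complex $X$. At density $d<1/41$ with respect to $X$, a random quotient of $G$ is w.o.p.\ hyperbolic and cubulated.

More generally, let $G$ act geometrically on $\Upsilon$, and suppose that an equivariant quasi-isometry $f:\Upsilon\to X$ satisfies
\[
\lambda_1^{-1}|x,y|-C\leq |f(x),f(y)|\leq\lambda_2|x,y|+C .
\]
Then the same holds with respect to $\Upsilon$ at density $d<1/(40\lambda_1\lambda_2+1)$.
\end{thm}

Brody--Reyes \cite{BR} showed that $\lambda_1\lambda_2$ can be taken arbitrarily close to $1$ for the lattices in the next statement.

\begin{cor}
Let $G$ be a torsion-free uniform arithmetic lattice of simplest type acting on $\mathbb H^n$. At density $d<1/41$ with respect to $\mathbb H^n$, a random quotient of $G$ is w.o.p.\ hyperbolic and cubulated.
\end{cor}

Here $b=n-1$, and $a\geq n-2$ for every cubulation, so the density available from \cite{FW} is at most $1/(20(n-1))$.

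Theorem \ref{main} follows from a deterministic statement. An \emph{axis} of $g\neq1$ is a geodesic line joining its fixed points at infinity. Two axes count as distinct if their pairs of endpoints differ, and their \emph{overlap} is then the diameter of the nearest point projection of one to the other. Call $g_1,\dots,g_k$ \emph{independent} if they generate pairwise non-conjugate maximal cyclic subgroups. The axes \emph{of a set} of elements are the axes of all their conjugates.

\begin{thm}\label{deterministic}
Let $G$ and $X$ be as in Theorem \ref{main}, let $K\geq1$, and let $0<\mu<1/20$. There is $\ell_0$ with the following property. Let $g_1,\dots,g_k$ be independent, with translation lengths at least $\ell\geq\ell_0$ in $X$. Suppose that
\begin{enumerate}
\item distinct axes of $\{g_1,\dots,g_k\}$ have overlap at most $\mu\ell$, and
\item the $g_i$ can be divided into $K$ classes so that distinct axes of any one class have overlap at most $\mu\ell/2$.
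\end{enumerate}
Then $G/\langle\langle g_1,\dots,g_k\rangle\rangle$ is hyperbolic and cubulated.
\end{thm}

For example, overlaps of length at most $\ell/41$ suffice. In contrast with cubical small cancellation theory \cite{Wise}, nothing is assumed about how the relators meet hyperplanes, and they may all lie in a single hyperplane stabilizer. We do not expect $1/41$ to be optimal. It comes from the $C'(1/20)$ criterion of \cite{FW}, which we use unchanged.

The method shares the general idea of re-routing walls with Mackay--Przytycki \cite{MP} and Montee \cite{Mon}. When the natural walls behave badly along a long overlap, they cut the walls and reconnect them there, in finitely many rounds, while preserving a lower bound on distances. Their walls are trees, which can be altered one $2$-cell at a time. Ours begin as hyperplanes of any dimension, and the bad overlaps are those with the relators. To reconnect hyperplanes we pass to level sets of a height function, in the spirit of \cite{BB,JNW}. A level set turns when it meets a hyperplane across which the height jumps. If these hyperplanes are sparse, then the pieces of the level set are quasi-convex. If the height varies enough along every long segment of a relator, then no level set can follow that segment.

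These two requirements compete, since a sparse family of hyperplanes misses many long geodesics. We reconcile them by correlating the choices made at the two ends of each segment of a relator, using a Riesz product on a tree. As in Agol's work \cite{Agol}, the resulting invariant measure solves gluing equations, and this gives a periodic choice.

\subsection{Organization}
Section \ref{sec:background} collects the results we quote and estimates the overlaps of random relators. In Section \ref{sec:sheets} we study level sets. In Section \ref{sec:walls} we build height functions whose level sets avoid the relators, and in Section \ref{sec:metric} we show that the resulting walls still approximate the metric of $X$. Section \ref{sec:action} contains the proofs of the theorems.

\section{Background and Definitions}\label{sec:background}

Throughout, $G$ and $X$ are as in Theorem \ref{main}. In particular, $G$ is torsion-free. Subdividing $X$ only rescales our hypotheses, so we assume that no element of $G$ inverts a hyperplane of $X$. We write $|x,y|$ for distance and $\|g\|$ for stable translation length.

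\subsection{Walls and Cube Complexes}
Let $Z$ be a CAT(0) cube complex on which $G$ acts freely and cocompactly. Distances to a hyperplane are measured to the convex set of endpoints of its dual edges. A family of hyperplanes is \emph{$r$-separated} if distinct members are at distance more than $r$.

A \emph{wall} is a non-empty set $E$ of edges containing an even number of the edges of each square. Its \emph{carrier} $|E|$ is the set of endpoints of its edges. It \emph{separates} two vertices if a path between them crosses $E$ an odd number of times, and so it divides the vertices into two sides. Two walls \emph{cross} if each side of one meets each side of the other.

\begin{thm}[\cite{Sag}; see also \cite{HrW}]\label{sageev}
Let $\W$ be a union of finitely many $G$-orbits of walls in $Z$. Suppose that each carrier is quasi-convex and is acted on cocompactly by the stabilizer of its wall, and that the number of walls separating $x$ from $y$ tends to infinity with $|x,y|$. Then $G$ acts properly and cocompactly on the CAT(0) cube complex dual to $\W$.
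\end{thm}

By \cite{Agol,HW}, $G$ is virtually special and its quasi-convex subgroups are separable. Hence for each $r$ there is a finite index normal subgroup which inverts no hyperplane of $Z$ and whose orbits of hyperplanes are $r$-separated. We call such a subgroup \emph{$r$-separating}.

The next statement is the criterion of Futer--Wise, together with Wise's theorem on the hyperbolicity of cubical small cancellation quotients.

\begin{thm}[{\cite[Section 3]{FW}, \cite{Wise}}]\label{criterion}
Let $g_1,\dots,g_k\in G$ be independent. Let $\widetilde A_i\subset Z$ be a $\langle g_i\rangle$-cocompact convex subcomplex such that $A_i=\langle g_i\rangle\backslash\widetilde A_i$ deformation retracts to a closed geodesic, and let $s_i$ be the systole of $A_i$. Suppose that for each $i$:
\begin{enumerate}
\item $\widetilde A_i$ meets each $g\widetilde A_j$ in diameter less than $s_i/20$, unless $j=i$ and $g\in\langle g_i\rangle$;
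\item $\widetilde A_i$ meets the carrier of each hyperplane disjoint from it in diameter less than $s_i/20$;
\item each hyperplane of $A_i$ has contractible complement and an embedded carrier of diameter less than $s_i/20$.
\end{enumerate}
Then $G/\langle\langle g_1,\dots,g_k\rangle\rangle$ is hyperbolic and cubulated.
\end{thm}

\subsection{Separating Pairs of Hyperplanes}
We will need finite covers in which nearby pairs of hyperplanes can be recognized. For this we combine the Malnormal Special Quotient Theorem \cite{Wise,AGM16} with the Dehn filling theorem \cite{Osin,GM} and its uniform version \cite[Proposition 2.3]{AGM09}.

\begin{thm}\label{filling}
Let $N$ be a cubulated hyperbolic group and $P_1,\dots,P_m$ a malnormal family of quasi-convex subgroups, all with fixed finite generating sets. There is $\delta_*$ such that every finite subset of $N$ injects into some residually finite quotient $\bar N$ in which the images $\bar P_i$ are finite, and for which the cusped space of $(\bar N,\{\bar P_i\})$ is $\delta_*$-hyperbolic.
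\end{thm}

\begin{lemma}\label{pairs}
Let $N\leq G$ have finite index, and let $\Hy$ be an $N$-invariant family of hyperplanes of $Z$ whose stabilizers pairwise intersect trivially. For each $L$ there is a finite index subgroup $N'\leq N$, contained in an $L$-separating subgroup, with the following property. If $(H_1,H_2)$ and $(H_1',H_2')$ are pairs of distinct members of $\Hy$, each pair at distance at most $L$, and $H_1'\in N'H_1$, $H_2'\in N'H_2$, then a single element of $N'$ takes one pair to the other.
\end{lemma}

\begin{proof}
We may assume that $N$ is $L$-separating. Choose orbit representatives $H^1,\dots,H^m$, with stabilizers $P_i\leq N$. There is a finite set $F\subset N$ such that every pair as in the statement is an $N$-translate of some $(H^i,fH^j)$ with $f\in F$ and $i\neq j$. Let $\bar N$ be a quotient given by Theorem \ref{filling}.

Suppose that $\bar u\bar f\bar v=\bar f'$, where $u\in P_i$, $v\in P_j$, $i\neq j$ and $f,f'\in F$. This relation gives a geodesic quadrilateral in the cusped space. Two sides have bounded length, and the other two have their endpoints on two distinct horoballs. If $\bar u$ were long in $\bar P_i$, its side would go deep into its horoball \cite[Section 3]{GM}, far from the other three sides. The same applies to $\bar v$. So $\bar u,\bar v$ are the images of elements $u_1\in P_i$, $v_1\in P_j$ whose lengths are bounded in terms of $F$ and $\delta_*$. We choose $\bar N$ so that a large enough ball injects. Then $u_1fv_1=f'$, and the element $u_1u^{-1}\in P_i$, which is trivial in $\bar N$, takes $ufH^j$ to $f'H^j$.

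Let $N'$ be the preimage of a finite index normal subgroup of $\bar N$ which contains no non-trivial element of the finite sets $\bar P_i\bar F\bar P_j\bar F^{-1}$. Given two pairs as in the statement, we may translate so that they are $(H^i,ufH^j)$ and $(H^i,f'H^j)$, with $u\in P_i$. Then $ufvf'^{-1}\in N'$ for some $v\in P_j$. Thus $\bar u\bar f\bar v=\bar f'$, and the previous paragraph applies.
\end{proof}

\subsection{Random Relators}
Apart from (3), the following estimates are of the kind proved in \cite{FW}.

\begin{lemma}\label{random}
Let $d<1/10$, $0<\eps<1/20$, and let $K>d/\eps$ be an integer. Measuring in $\Upsilon$, w.o.p.:
\begin{enumerate}
\item the $g_i$ are independent and $\|g_i\|\geq(1-d-\eps)\ell$;
\item distinct axes have overlap at most $2(d+\eps)\ell$;
\item the $g_i$ can be divided into $K$ classes, in each of which distinct axes have overlap at most $(d+\eps)\ell$.
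\end{enumerate}
\end{lemma}

\begin{proof}
Fix $o\in\Upsilon$ and put $|u|=|o,uo|$. There are $O(e^{br})$ elements with $|u|\leq r$ \cite{Coo}, and $e^{b\ell+o(\ell)}$ conjugacy classes from which to sample \cite{CK}. Each class has a representative with $|g|\leq\|g\|+O(1)$, and at most $e^{b\ell/2+o(\ell)}$ classes consist of proper powers. A union bound gives (1). From now on we only count classes with $\|g\|\geq(1-d-\eps)\ell$, and we take $s\leq 3\ell/10$.

Approximating the ends of a segment of an axis by orbit points, we read an element $u\in G$ along it. A given class has $O(\ell)$ readings with $|u|=s+O(1)$. If such a $u$ is read on an axis of $g$, then $g^{\pm1}$ is conjugate to $uv$ with $|v|\leq\ell-s+O(1)$. Hence, given $g_i$, the probability that an axis of $g_j$ overlaps an axis of $g_i$ in length at least $s$ is at most $e^{-bs+o(\ell)}$.

The same bound holds for two distinct axes of the conjugates of a single $g$. Indeed, in that case some $h\notin\langle g\rangle$ takes a segment $\sigma$ of an axis of $g$, of length $s-O(1)$, close to a segment $\sigma'$ of the same axis. Multiplying $h$ by a power of $g$ and possibly exchanging the segments, we may assume that $\sigma'$ is shifted from $\sigma$ by $t\leq\|g\|/2$. There are two cases.

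\textsc{Case} 1: $t\geq s-O(1)$. Then $g$ is conjugate to $uvu^{\pm1}v'$, where $|u|=s+O(1)$ and $|v|+|v'|\leq\ell-2s+O(1)$. There are at most $e^{b(\ell-s)+o(\ell)}$ such elements.

\textsc{Case} 2: $\sigma\cap\sigma'$ is long. Then $h$ does not reverse direction. Otherwise $h$ would almost fix the midpoint of $\sigma\cap\sigma'$ and $h^2$ would almost fix all of it, so this segment would lie near an axis of $h$, along which $h$ translates. Thus $h$ shifts $\sigma$ by $t+O(1)$, and $\sigma\cup\sigma'$ lies near an axis of $h$. The reading of $\sigma\cup\sigma'$ is then determined, up to $O(\ell)$ choices, by a conjugate of $h$ of length $t+O(1)$. This leaves at most $e^{bt}e^{b(\ell-s-t)+o(\ell)}$ classes.

Now (2) follows by a union bound. For (3), take $s=(d+\eps)\ell$. W.o.p.\ no single $g_i$ has such an overlap with a conjugate of itself. Join $g_i$ to $g_j$ if they have axes with overlap at least $s$. The probability that some $g_i$ has $K$ neighbors is at most $k(ke^{-bs+o(\ell)})^K\leq e^{b\ell(d-K\eps)+o(\ell)}$, which tends to $0$. So w.o.p.\ this graph is $K$-colorable.
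\end{proof}

\section{Building Sheets}\label{sec:sheets}
\subsection{Height Functions, Facets and Sheets}
Let $Z$ be as in Section \ref{sec:background}, with $\delta$-thin triangles, where $\delta\geq1$ is an integer.

\begin{defn}
A \emph{layer} is a co-oriented family of hyperplanes. It defines a function $Z^0\to\Z$, up to an additive constant, which increases by $1$ across each member in the positive direction and does not change across other hyperplanes. A layer is \emph{periodic} if a finite index subgroup of $G$ preserves it. A \emph{$(w,D)$-height function} $h$ is the sum of the functions of at most $w$ layers, each of which is $2D$-separated.
\end{defn}

Let $S$ be the set of hyperplanes in the layers of $h$. For $H\in S$, group together those edges dual to $H$ which are not separated by any other member of $S$. The set of endpoints of such a group is a \emph{facet}. Facets are convex, being intersections of convex sets. All the edges in one group have the same pair of heights at their ends. For $t\in\frac12+\Z$, we say that the facet is \emph{at level $t$} if $t$ lies between these heights.

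A ball of radius $D$ meets at most $w$ members of $S$, and so at most $\kappa=w2^w$ facets. Put $e=(2\kappa+2)\delta$ and $R=2e+2$.

\begin{defn}
Call two facets at level $t$ adjacent if they are at distance at most $R$. A \emph{sheet at level $t$} is a connected component for this relation, regarded as the set of edges in the corresponding groups.
\end{defn}

In any square, the edges whose heights straddle $t$ are even in number and lie in a single sheet. So every sheet is a wall.

\begin{lemma}\label{sheets}
Given $Z$ and $w$, there are integers $q$ and $D>q+10\delta$ such that the sheets of $(w,D)$-height functions satisfy the following.
\begin{enumerate}
\item Any geodesic between two points of $|E|$ stays within $q$ of $|E|$.
\item If $E$ is at level $t$ and a vertex $x$ is at distance less than $D$ from $|E|$, then $|h(x)-t|<w$.
\item Two sheets which cross, possibly of different height functions, have carriers at distance at most $R$.
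\item Let $E\neq E'$ be sheets of $h$ whose levels are equal or differ by at least $2w$. Then they do not cross, and their stabilizers intersect trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x,y\in|E|$. Take a shortest chain of adjacent facets $F_1,\dots,F_m$ of $E$ with $x\in F_1$ and $y\in F_m$. Choose $a_i,b_i\in F_i$ with $a_1=x$, $b_m=y$ and $|b_i,a_{i+1}|\leq R$, minimizing $\sum|a_i,b_i|$. Let $\sigma$ be the path made of the geodesic \emph{pieces} $[a_i,b_i]\subset F_i$ and the \emph{jumps} $[b_i,a_{i+1}]$. By minimality, vertices of distinct pieces are more than $R$ apart, except for the two ends of a jump.

A subpath of length at most $D$ involves at most $\kappa$ pieces and $\kappa+1$ jumps. With a geodesic $\gamma$ joining its ends, it forms a polygon in which each side lies within $e$ of the union of the others. So each interior vertex of a piece is within $e$ of a jump or of $\gamma$. The number of the first kind is bounded in terms of $w$ and $\delta$. Since $2e<R$, a vertex of $\gamma$ is within $e$ of at most $2e+1$ interior vertices of pieces. Thus $\sigma$ is a $D$-local quasi-geodesic, with constants depending only on $w$ and $\delta$. For large $D$ it is a global quasi-geodesic. This gives $q$, independent of $D$, such that $[x,y]$ is within $q$ of $|E|$ and within Hausdorff distance $q$ of $\sigma$.

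(2) The $D$-ball about $x$ contains an edge of $E$, and on this ball $h$ differs from $h(x)$ by at most $w$.

(3) If the carriers are more than $R$ apart, each of them lies on one side of the other wall, since any two of its vertices are joined by a path staying within $R$ of it. Let $A$ be the side of $E$ missing $|E'|$, and $A'$ the side of $E'$ missing $|E|$. A shortest path from a vertex of $A\cap A'$ to $|E|\cup|E'|$ would cross neither wall, which is impossible. So $A\cap A'=\emptyset$.

(4) If the levels differ by at least $2w$, then by (2) no vertex is at distance less than $D$ from both carriers. This rules out crossing. It also rules out a common stabilizing element $g\neq1$, since an axis of $g$ would lie within $q+2\delta$ of both carriers.

If the levels are equal, then the carriers are more than $R$ apart and (3) applies. Suppose that $g\neq1$ stabilizes both sheets. Then paths $\sigma$ for $E$ and $\sigma'$ for $E'$, as in (1), follow an arbitrarily long segment of an axis of $g$ at distance at most $q+2\delta$. Each has at most $\kappa$ jumps in a ball of radius $D-R$. So, if $D$ is large, they have subpaths without jumps which follow the same segment of length $100(q+\delta)$. These subpaths are geodesics, so they come within $2\delta<R$ of each other. This is a contradiction.
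\end{proof}

\subsection{Families Which Cross Three Segments}
As a first use of sheets, we add hyperplanes to $X$ so that any three long geodesics, however far apart, cross a common family of disjoint hyperplanes.

\begin{prop}\label{triples}
There is a CAT(0) cube complex $Z$, on which $G$ acts freely, cocompactly and without inversions, such that $X$ is obtained from $Z$ by collapsing a $G$-invariant set of hyperplanes. Moreover, there are $\eta>0$, a finite index subgroup $N\leq G$, and $N$-invariant families $\Hy_1,\dots,\Hy_M$ of hyperplanes of $Z$ such that:
\begin{enumerate}
\item the members of each family are pairwise disjoint, have infinite orbits, and have stabilizers which pairwise intersect trivially;
\item for any three geodesics in $Z$ of length $T\geq1/\eta$, there is one family $\Hy_i$ of which each geodesic crosses at least $\eta T$ members.
\end{enumerate}
\end{prop}

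\begin{proof}
Apply Lemma \ref{sheets} to $X$ with $w=3$. Let $N_0$ be $2D$-separating, with $J$ orbits of hyperplanes. Fix a large $T_0$, and let $N_1\leq N_0$ be $T_0$-separating. Choose at most three $N_0$-orbits and co-orient their members $N_1$-invariantly. This gives a $(3,D)$-height function $h$, which we normalize to vanish at a base vertex. Its sheets at levels in $\frac12+6\Z$ form a family which is invariant under a finite index subgroup. There are finitely many choices, and so finitely many families.

Let $\sigma_1,\sigma_2,\sigma_3$ be geodesics in $X$ of length $T_0$. Each crosses at least $T_0/J$ members of some $N_0$-orbit. Take these orbits, and choose the co-orientation at random. The change of $h$ along $\sigma_j$ is a sum of at least $T_0/J$ independent signs. For large $T_0$ it has absolute value at least $12$ with probability more than $2/3$, so one choice achieves this for all three $j$.

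For each $j$ there is then a level $t\in\frac12+6\Z$ between the heights of the ends of $\sigma_j$, and at least $3$ away from both. Some sheet at level $t$ has an odd number of edges on $\sigma_j$. By Lemma \ref{sheets}(2), its carrier is at distance at least $D$ from both ends of $\sigma_j$. By Lemma \ref{sheets}(1), it has no further edge on any geodesic extending $\sigma_j$. Now cut three longer geodesics into subsegments of length $T_0$ and apply the pigeonhole principle. We find that a single family contains linearly many sheets separating the ends of each of the three.

Let $Z$ be dual to the hyperplanes of $X$ together with all $G$-translates of these sheets. The sheets of a periodic height function are locally finite, so they have finitely many orbits and cocompact stabilizers, and Theorem \ref{sageev} applies. The collapse $Z\to X$ is a quasi-isometry taking geodesics to geodesics. Each vertex of $Z$ is a bounded distance from the vertex of $Z$ determined by its image in $X$, so the counts above change by a bounded amount. The same is true when we discard the finitely many hyperplanes with finite orbit. This proves (2), and (1) follows from Lemma \ref{sheets}(4). Finally, replace each inverted hyperplane by two parallel copies. After shrinking $N$, we can keep one copy in each family in an $N$-invariant way.
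\end{proof}

From now on $Z$ is this complex. The hyperplanes which survive in $X$ are called \emph{old}, and $|x,y|_X$ is the number of old hyperplanes separating $x,y\in Z^0$. This is the distance between the images of $x$ and $y$ in $X$, and it is quasi-isometric to $|x,y|$. We refer to lengths and diameters measured in this way as $X$-lengths and $X$-diameters.

\section{Building Walls}\label{sec:walls}
\subsection{Labelings of a Tree}
Let $\Gamma$ be a finite connected graph with universal cover $\widetilde\Gamma$ and deck group $F$, and let $\Sigma$ be another finite connected graph. A \emph{labeling} orients each edge of $\widetilde\Gamma$ and assigns a vertex of $\Sigma$ to each vertex, so that adjacent vertices receive equal or adjacent labels. Let $\mathbb P$ be the $F$-invariant probability measure in which the orientations are independent and uniform, and the vertex labels follow the stationary lazy random walk on $\Sigma$ indexed by $\widetilde\Gamma$.

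\begin{defn}
A \emph{test} is a finite geodesic path in $\widetilde\Gamma$ with a distinguished \emph{center} edge and two \emph{blocks}, which are an initial and a terminal subpath on opposite sides of the center. For each block, some labelings of that block are declared \emph{bad}. The \emph{inner vertex} of a block is its end nearest the center. A labeling \emph{fails} the test if both blocks are bad.
\end{defn}

\begin{lemma}\label{tree}
Consider a union of finitely many $F$-orbits of tests, such that:
\begin{enumerate}
\item each block is bad with probability at most $1/2$, given any label of its inner vertex;
\item if a test $\tau'\neq\tau$ contains the center of $\tau$ and an edge of a block $B$ of $\tau$, then the center of $\tau'$ lies strictly beyond the center of $\tau$, on the side of $B$.
\end{enumerate}
Then some labeling which is invariant under a finite index subgroup of $F$ fails no test.
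\end{lemma}

\begin{proof}
For a block $B$, let $\pi_B$ be the conditional probability in (1), and put
\[
\nu_B=\frac{\mathbf 1_{B\text{ is bad}}-\pi_B}{1-\pi_B}.
\]
This function takes values in $[-1,1]$, equals $1$ when $B$ is bad, and has mean zero given the label of the inner vertex. For a test $\tau$ with blocks $B,B'$, put $u_\tau=-\nu_B\nu_{B'}$. Then $1+u_\tau\geq0$, and $1+u_\tau=0$ when $\tau$ fails.

Fix a root vertex and a non-empty finite set $A$ of tests. Choose $\tau\in A$ with center furthest from the root, and let $B$ be its block on the far side. Let $U$ be the branch of $\widetilde\Gamma$ which leaves the inner vertex of $B$ through the first edge of $B$. By (2), no other test in $A$ has an edge in $U$. The Markov property therefore gives
\begin{equation}\label{zero}
\mathbb E\Big[f\prod_{\tau'\in A}u_{\tau'}\Big]=0
\end{equation}
for each bounded function $f$ of the labels outside $U$.

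Taking $f=1$ and expanding, we see that $\prod_{\tau\in A}(1+u_\tau)\,\mathbb P$ is a probability measure. Suppose that $f$ depends only on the $r$-ball about the root. By \eqref{zero}, its integral for this measure depends only on the tests in $A$ centered in that ball. So the measures converge as $A$ exhausts the tests, and the limit does not depend on the exhaustion. The limit is thus $F$-invariant, and it is supported on labelings which fail no test.

We finish with a standard gluing argument (see \cite{Bow}). Let $r$ exceed the length of every test. For a vertex $v$ of $\Gamma$ and a labeling $Q$ of the $r$-ball about a lift of $v$, let $x_{v,Q}$ be the probability of $Q$. Across each edge of $\Gamma$, the two distributions agree on the intersection of the two balls. These are finitely many homogeneous linear equations with integer coefficients. So they have a non-zero solution in non-negative integers, supported where $x_{v,Q}>0$. Take that many copies of each $(v,Q)$, and match them across each edge so that matched labelings agree on the intersection. The result is a labeled finite cover of $\Gamma$ in which the $r$-ball about a copy of $(v,Q)$ is labeled by $Q$. Lift one of its components to $\widetilde\Gamma$.
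\end{proof}

\subsection{The Height Function Construction}
Fix $K$, put $w=KM+1$, and let $q,D,R$ be the constants of Section \ref{sec:sheets} for $Z$ and $w$.

Let $g_1,\dots,g_k$ be independent. By \cite{Hag}, each $g_i$ preserves a geodesic line in $Z$. In what follows, \emph{the axes} are the $G$-translates of these lines, and they map to axes in $X$. The letter $C$ denotes constants which may change from line to line, but which never depend on the $g_i$ or on the number $p$ below.

\begin{thm}\label{avoid}
For each $D_1\geq2D$ there is $C$ with the following property. Suppose that $\|g_i\|_X\geq C$ for all $i$, and that the $g_i$ are divided into $K$ classes, in each of which distinct axes have overlap at most $p$ in $X$. Then any periodic $2D$-separated layer can be completed to a $(w,D)$-height function $h$ so that:
\begin{enumerate}
\item the added layers are periodic and $D_1$-separated, and each is contained in some $\Hy_i$;
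\item the projection of the carrier of any sheet of $h$ to any axis has $X$-diameter at most $2p+C$.
\end{enumerate}
\end{thm}

Number the pairs consisting of a class of relators and a family $\Hy_i$ by $c=1,\dots,w-1$, and call them \emph{stages}. We add one layer at each stage.

\begin{construction}\label{construction}\leavevmode
\begin{enumerate}[label=Step \arabic*:, leftmargin=.6in]
\item (Constants) Given $D_c$, choose a $D_c$-separating subgroup $N_c\leq N$. Call its orbits of hyperplanes \emph{colors}, and let $J_c$ be their number. Put
\[
n_c=2D_c+3wJ_c,\qquad L_c=\lceil4n_c/\eta\rceil,\qquad D_{c+1}=D_c+L_c .
\]
Let $\Sigma_c$ be the tree formed by $J_c$ legs of length $D_c$ joined at one vertex, with one leg for each color. Finally, choose an integer $T$ which is large compared with all of these. None of this depends on the relators.

\item (Zones) On the invariant line of $g_i$, mark vertices $x_j$, $j\in\Z$, at $X$-positions $\lfloor j\theta\rfloor$, where $\theta=\|g_i\|_X/\lfloor\|g_i\|_X/T\rfloor$. We assume $\|g_i\|_X\geq T$, so $T\leq\theta\leq2T$. The \emph{zone} $\zeta_j$ is the segment of length $T$ which starts at $x_j$. Make these choices $\langle g_i\rangle$-invariantly and transport them to all axes. Distinct zones on an axis share no edges.

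\item (Triples) Let $m$ be least with $(m-1)\theta>p+C_1$, where $C_1$ is the constant in Claim \ref{private} below. For each triple $(\zeta_{j-m},\zeta_j,\zeta_{j+m})$, choose $G$-invariantly a family which crosses all three zones at least $\eta T$ times, using Proposition \ref{triples}. This family and the class of the relator assign the triple to a stage.

\item (Tests) At stage $c$, let $\Hy$ be the family of that stage and $\T$ its dual tree. A triple of this stage gives a geodesic in $\T$, formed by the members of $\Hy$ which cross the axis from the start of $\zeta_{j-m}$ to the end of $\zeta_{j+m}$. Its center is a member crossing $\zeta_j$ which is neither the first nor the last to do so, chosen invariantly under $N$. Its blocks consist of the members crossing $\zeta_{j\pm m}$, omitting in each case the one nearest the center. We call these paths tests as well.

\item (Layers) A labeling of $\T$ by $\Sigma_c$ determines a layer. A hyperplane belongs to it if both ends of the corresponding edge of $\T$ are labeled by the tip of the leg of its own color, and it is co-oriented by the orientation of that edge. Let $h_{\leq c}$ be the sum of the functions of this layer and the earlier ones, including the given layer. For a block $B$, consider the segment of the axis from the first hyperplane of $B$ to the last, inclusive. Call $B$ \emph{good} if this segment contains vertices $x,y$ with
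\[
|x,y|\leq L_c\qquad\text{and}\qquad|h_{\leq c}(x)-h_{\leq c}(y)|\geq3w,
\]
and bad otherwise. Given the earlier layers, this depends only on the labeling of $B$. Choose a periodic labeling in which every test has a good block, and pass to stage $c+1$.
\end{enumerate}
\end{construction}

\begin{proof}[Proof of Theorem \ref{avoid}]
First, the layer in Step 5 is $D_c$-separated. For members of the same color this holds by the choice of $N_c$. Members of different colors are at distance at least $2D_c$ in $\T$, hence in $Z$, because adjacent vertices of $\T$ have equal or adjacent labels. We now show that the labeling required in Step 5 exists.

\begin{claim}\label{probability}
If $T$ is large, then each block is bad with probability at most $1/2$, given any label of its inner vertex.
\end{claim}
\begin{proof}
Divide the block into consecutive runs of $n_c$ edges, starting from the inner vertex. There are at least $\eta T/2n_c$ runs, and they occupy edge-disjoint segments of a zone of length $T$. So at least $\eta T/4n_c$ of them occupy segments of length at most $L_c$.

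Consider such a run. Among its last $3wJ_c$ edges, some color occurs at least $3w$ times. Suppose that the labels move to the tip of that color during the first $2D_c$ steps and then stay there. Suppose also that the last $3wJ_c$ edges are all oriented forward if the sum of the earlier layers does not decrease between the ends of their segment, and all backward if it does. Then the block is good. Given all labels before the run, this event has probability at least some $\beta_c>0$ depending only on $\Sigma_c$ and $n_c$. So the block is bad with probability at most $(1-\beta_c)^{\eta T/4n_c}$.
\end{proof}

\begin{claim}\label{private}
For a suitable $C_1$, depending on $T$, the tests of stage $c$ in $\T$ satisfy condition (2) of Lemma \ref{tree}.
\end{claim}
\begin{proof}
Let $H\neq H'$ be members of $\Hy$ which cross a zone $\zeta$. Any geodesic from $H$ to $H'$ stays within $T+2\delta$ of $H\cup H'$, so it has a vertex within $T+2\delta+1$ of both. The set of such vertices contains $\zeta$. Its diameter is bounded in terms of $T$, because the stabilizers of $H$ and $H'$ are cocompact and intersect trivially, and there are finitely many orbits of such pairs. Thus every geodesic crossing $H$ and $H'$ passes within a bounded distance of $\zeta$.

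Let $\tau$ come from $(\zeta_{j-m},\zeta_j,\zeta_{j+m})$, and let $B$ be, say, the block in $\zeta_{j+m}$. If $\tau'$ contains the center of $\tau$ and an edge of $B$, then it contains two hyperplanes crossing $\zeta_j$ and two crossing $\zeta_{j+m}$. So its axis passes near both zones, and overlaps the axis of $\tau$ in $X$-length at least $(m-1)\theta-C_1>p$, where $C_1$ depends only on $T$ and $Z$. The two axes belong to the same class, so they are equal. Then $\tau'$ comes from the triple with some index $j'\neq j$. Since it reaches $\zeta_{j+m}$, we have $j'>j$, so its center lies beyond that of $\tau$.
\end{proof}

Let $L$ bound the lengths in $Z$ of the segments spanned by the triples. Apply Lemma \ref{pairs} to $\Hy$, starting from a finite index subgroup of $N_c$ which preserves all earlier layers. Let $N'$ be the resulting subgroup and $\Gamma=N'\backslash\T$, a finite graph. There is a natural surjection $\phi:N'\to F=\pi_1\Gamma$ and a $\phi$-equivariant map $\T\to\widetilde\Gamma$. The edges of a test lie in distinct $N'$-orbits, so it maps to a geodesic. We take one test in $\widetilde\Gamma$ for each $\ker\phi$-orbit of tests in $\T$. Bad labelings are well defined there, since $N'$ preserves the colors and the earlier layers.

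Condition (1) of Lemma \ref{tree} is Claim \ref{probability}. For condition (2), suppose that the image of $\tau'$ contains the images of the center of $\tau$ and of an edge of a block of $\tau$. By Lemma \ref{pairs}, there is $n\in N'$ such that $n\tau'$ contains these two edges in $\T$. Then $\phi(n)$ fixes an edge of $\widetilde\Gamma$, so $n\in\ker\phi$, and we may apply Claim \ref{private} to $n\tau'$. Lemma \ref{tree} now gives a periodic labeling of $\widetilde\Gamma$, which we pull back to $\T$. This completes the construction, and proves (1).

Let $h$ be the sum of all the layers. A triple of stage $c$ has, in one of its outer zones, vertices $x,y$ as in Step 5. Each later layer is $D_{c+1}$-separated and $D_{c+1}>L_c$, so it changes the difference in height between $x$ and $y$ by at most $1$. Hence $|h(x)-h(y)|>2w$. By Lemma \ref{sheets}(2), no carrier is at distance less than $D$ from both $x$ and $y$.

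Every segment of an axis of $X$-length at least $(2m+2)\theta+2$ contains a triple, and this number is at most $2p+C$. On the other hand, by Lemma \ref{sheets}(1), a carrier comes within $q+10\delta<D$ of every vertex between two points of its projection, except within a bounded distance of those points. This proves (2).
\end{proof}

\section{Walls Approximate the Metric}\label{sec:metric}
To use Theorem \ref{criterion} we must compare pieces with relators in a new cube complex, so we need its metric to be nearly proportional to that of $X$. We arrange this by letting the first layer range over the old hyperplanes, and making the other layers much sparser.

\begin{thm}\label{wallsystem}
For each $K$ and $\eps>0$ there is $C$ with the following property. Let $g_1,\dots,g_k$ and $p$ be as in Theorem \ref{avoid}. Then there are an integer $I\geq1$ and a $G$-invariant family $\W$ of sheets of periodic $(w,D)$-height functions, counted with multiplicity and with finitely many orbits, such that:
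\begin{enumerate}
\item each carrier projects to each axis with $X$-diameter at most $2p+C$;
\item each vertex lies in at most $CI$ carriers;
\item at most $I\big((1+\eps)|x,y|_X+C\big)$ walls have an edge on any given geodesic from $x$ to $y$;
\item at least $I\big((1-\eps)|x,y|_X-C\big)$ walls separate $x$ from $y$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N_0$ be $2D$-separating, and let $O_1,\dots,O_J$ be its orbits of old hyperplanes, each co-oriented invariantly. Let $w_0$ bound the number of hyperplanes within $q$ of a vertex, and fix an integer $r\geq ww_0/\eps$. Choose $D_1\geq2D$ so large that:
\begin{enumerate}[label=(\alph*)]
\item each $G$-translate of a member of an $\Hy_i$ has $r$ distinct $N_0$-translates at pairwise distances at most $D_1$;
\item $Jw\,(|x,y|/D_1+1)\leq\eps|x,y|_X+C$ for all $x,y$.
\end{enumerate}
Condition (a) can be met because these hyperplanes have infinite orbits, and there are finitely many orbits.

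Use Theorem \ref{avoid} to complete each $O_j$ to a height function $h^j$. We call $O_j$ its \emph{main layer}, and the other layers \emph{auxiliary}. Let $N_*\leq N_0$ be a normal subgroup of $G$, of finite index $I$, which preserves all the layers. Let $\W$ consist of the sheets of the $JI$ functions $gh^j$, for $g\in G/N_*$. Then (1) holds, since the set of axes is $G$-invariant. Also (2) holds, since an edge lies in at most $w$ sheets of each function.

Fix a geodesic $\sigma$ from $x$ to $y$. For each function $gh^j$, let $A$ be the number of main hyperplanes crossing $\sigma$, and let $B$ be the number of auxiliary ones, counted once for each layer containing them. Each old hyperplane is main for exactly $I$ of the functions. Summing over all the functions and using (b), we get
\[
\sum A=I|x,y|_X,\qquad\sum B\leq I(\eps|x,y|_X+C).
\]
At most $A+B$ sheets of a function have an edge on $\sigma$, which proves (3).

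For an old hyperplane $H$ crossing $\sigma$, let $z(H)$ be the first vertex of $\sigma$ after the crossing which is at distance $q+1$ from $H$, if there is one. For each function, let $P$ be the number of main hyperplanes $H$ crossing $\sigma$ for which $z(H)$ exists and is within $q$ of an auxiliary hyperplane.

\begin{claim}
We have $\sum P\leq\eps I|x,y|_X$.
\end{claim}
\begin{proof}
Fix $H$. The $I$ functions for which $H$ is main fall into orbits under $N_0/N_*$. Consider one such orbit, one stage $c$, and a hyperplane $H'$ which can occur in the layer of that stage. All $N_0$-translates of $H'$ occur in this layer for the same fraction of the orbit. The $r$ translates given by (a) never occur together, so this fraction is at most $1/r$. Thus $z(H)$ is within $q$ of an auxiliary hyperplane for a fraction at most $ww_0/r\leq\eps$ of the orbit. Now sum over $H$.
\end{proof}

\begin{claim}
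At least $A-3B-2P$ sheets of a given function separate $x$ from $y$.
\end{claim}
\begin{proof}
An \emph{incidence} is an edge of $\sigma$ together with a sheet containing it. It is \emph{plain} if the edge is dual to a hyperplane which is main and not auxiliary. There are at least $A-B$ plain incidences, and at most $2B$ others.

Suppose that a sheet has a plain incidence at $H$ and a later one at $H'$. These hyperplanes are more than $2D$ apart, so $z(H)$ exists and lies between the two crossings. By Lemma \ref{sheets}(1), it is within $q$ of the carrier, hence within $q$ of a hyperplane in some layer. That hyperplane is not $H$, and it is too close to $H$ to be another main hyperplane. So $H$ is counted by $P$.

It follows that sheets with two or more plain incidences account for at most $2P$ plain incidences. At most $2B$ sheets have an incidence which is not plain. So at least $A-3B-2P$ sheets have exactly one edge on $\sigma$, and these separate $x$ from $y$.
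\end{proof}

Together the claims give (4) with $5\eps$ in place of $\eps$, which suffices.
\end{proof}

\section{Action on a CAT(0) Cube Complex}\label{sec:action}

\begin{lemma}\label{count}
In the setting of Theorem \ref{wallsystem}, let $Y$ be an axis, and let $V\subset Z^0$ be a set whose projection to $Y$ has $X$-diameter at most $s$. Then at most $I((1+\eps)s+C)$ walls both have an edge on $Y$ and come within $R$ of $V$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the segment of $Y$ spanned by the projection. Walls with an edge on $\sigma$ are counted by Theorem \ref{wallsystem}(3). If a wall has an edge on $Y-\sigma$, then a geodesic from that edge to $V$ passes within a bounded distance of an end of $\sigma$. If the wall also comes within $R$ of $V$, then its carrier passes within a bounded distance of that end, by Lemma \ref{sheets}(1). There are at most $CI$ such walls, by Theorem \ref{wallsystem}(2).
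\end{proof}

\begin{proof}[Proof of Theorem \ref{deterministic}]
Choose $\eps$ with $(1+\eps)\mu<(1-\eps)/20$, and apply Theorem \ref{wallsystem} with $p=\mu\ell/2$. By Theorem \ref{sageev}, $G$ acts freely and cocompactly on the cube complex dual to $\W$. In this complex, replace each hyperplane by twice as many parallel copies as its multiplicity. Call the result $X'$. No hyperplane of $X'$ is inverted, so $g_i$ preserves a geodesic line in $X'$ \cite{Hag}. Let $\widetilde A_i$ be the convex hull of this line. It is $\langle g_i\rangle$-cocompact \cite{SW}, and $A_i=\langle g_i\rangle\backslash\widetilde A_i$ deformation retracts to the image of the line. By Theorem \ref{wallsystem}(4), the systole of $A_i$ satisfies
\[
s_i\geq2I(1-\eps)\ell .
\]

Let $Y_i$ be the invariant line of $g_i$ in $Z$, and let $x$ be a vertex of $Y_i$. A hyperplane crossing $\widetilde A_i$ crosses the invariant line in $X'$. By Theorem \ref{wallsystem}(1), no non-trivial power of $g_i$ stabilizes it. So for large $n$ it also separates $g_i^{-n}x$ from $g_i^nx$, and the corresponding wall has an edge on $Y_i$.

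The diameter of a convex subcomplex is at most the number of hyperplanes crossing it. A hyperplane crossing $\widetilde A_i\cap g\widetilde A_j$ comes from a wall with edges on both $Y_i$ and $gY_j$. If these axes are distinct, then $gY_j$ projects to $Y_i$ with $X$-diameter at most $\mu\ell+C$.

Next let $U$ be any hyperplane of $X'$, coming from a wall $E$. A hyperplane other than $U$ which crosses the intersection of $\widetilde A_i$ with the carrier of $U$ must cross $U$. By Lemma \ref{sheets}(3), its wall comes within $R$ of $|E|$, and $|E|$ projects to $Y_i$ with $X$-diameter at most $2p+C=\mu\ell+C$.

In both cases, Lemma \ref{count} bounds the diameter of the intersection by
\[
2I\big((1+\eps)\mu\ell+C\big).
\]
This is less than $s_i/20$ once $\ell$ exceeds some $\ell_0$ which does not depend on the relators. This verifies (1) and (2) of Theorem \ref{criterion}. It also shows that the hyperplanes of $A_i$ have embedded carriers of diameter less than $s_i/20$.

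Finally, let $U$ be a hyperplane of $\widetilde A_i$. Its translates under $\langle g_i\rangle$ are disjoint and cross the invariant line in order. The complement of its image in $A_i$ is therefore a copy of the region between $U$ and $g_iU$, which is convex and so contractible. Theorem \ref{criterion}, applied to $X'$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is the case $\Upsilon=X$ of the second. The hypothesis on $d$ says that $2\lambda_1\lambda_2d/(1-d)<1/20$. Choose $\eps\in(0,1/20)$ and $\mu$ with
\[
\frac{2\lambda_1\lambda_2(d+\eps)}{1-d-\eps}<\mu<\frac1{20},
\]
and fix an integer $K>d/\eps$. The quasi-isometry $f$ takes axes, and projections to them, to within a bounded distance of the corresponding objects in $X$. So by Lemma \ref{random}, w.o.p.\ the $g_i$ are independent and have translation lengths at least $\ell'=(1-d-\eps)\ell/\lambda_1$ in $X$. Moreover, their overlaps in $X$ are at most $\mu\ell'$, and are at most $\mu\ell'/2$ within each of $K$ classes. Since $\ell'\to\infty$, Theorem \ref{deterministic} applies.
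\end{proof}

\begin{thebibliography}{EKMNS}
\bibitem[Ago]{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).
\bibitem[AGM1]{AGM09} I. Agol, D. Groves and J. Manning, \emph{Residual finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol. 13 (2009).
\bibitem[AGM2]{AGM16} I. Agol, D. Groves and J. Manning, \emph{An alternate proof of Wise's Malnormal Special Quotient Theorem}, Forum Math. Pi 4 (2016).
\bibitem[Ash1]{Ash1} C. Ashcroft, \emph{Random groups do not have Property (T) at densities below $1/4$}, arXiv:2206.14616.
\bibitem[Ash2]{Ash2} C. Ashcroft, \emph{Property (T) in random quotients of hyperbolic groups at densities above $1/3$}, arXiv:2202.12318.
\bibitem[BB]{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997).
\bibitem[Bow]{Bow} L. Bowen, \emph{Periodicity and circle packings of the hyperbolic plane}, Geom. Dedicata 102 (2003).
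\bibitem[BR]{BR} N. Brody and E. Reyes, \emph{Approximating hyperbolic lattices by cubulations}, preprint (2024).
\bibitem[Coo]{Coo} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993).
\bibitem[CK]{CK} M. Coornaert and G. Knieper, \emph{Growth of conjugacy classes in Gromov hyperbolic groups}, Geom. Funct. Anal. 12 (2002).
\bibitem[EKMNS]{EKMNS} E. Einstein, S. Krishna M S, M. Montee, T. Ng and M. Steenbock, \emph{Random quotients of free products}, arXiv:2502.08630.
\bibitem[FW]{FW} D. Futer and D. Wise, \emph{Cubulating random quotients of hyperbolic cubulated groups}, arXiv:2106.04497.
\bibitem[GM]{GM} D. Groves and J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).
\bibitem[Hag]{Hag} F. Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, arXiv:0705.3386.
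\bibitem[HaW]{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).
\bibitem[HrW]{HrW} G. C. Hruska and D. Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. 150 (2014).
\bibitem[JNW]{JNW} K. Jankiewicz, S. Norin and D. Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu 20 (2021).
\bibitem[MP]{MP} J. Mackay and P. Przytycki, \emph{Balanced walls for random groups}, Michigan Math. J. 64 (2015).
\bibitem[Mon]{Mon} M. Montee, \emph{Random groups at density $d<3/14$ act non-trivially on a CAT(0) cube complex}, arXiv:2106.14931.
\bibitem[Oll]{Oll} Y. Ollivier, \emph{Sharp phase transition theorems for hyperbolicity of random groups}, Geom. Funct. Anal. 14 (2004).
\bibitem[OW]{OW} Y. Ollivier and D. Wise, \emph{Cubulating random groups at density less than $1/6$}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem[Opp]{Opp} I. Oppenheim, \emph{The property (T) threshold for random groups and Banach fixed point properties}, arXiv:2609.21255.
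\bibitem[Osi]{Osin} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).
\bibitem[Sag]{Sag} M. Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra 189 (1997).
\bibitem[SW]{SW} M. Sageev and D. Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem[Wis]{Wise} D. Wise, \emph{The Structure of Groups with a Quasiconvex Hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.
\end{thebibliography}

\end{document}
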